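# NON-PERTURBATIVE PHASE STRUCTURE OF THE TWISTED $O(N)$ MODEL ON $M^3\otimes S^1$

Claude

*Autonomous unpublished manuscript*

## Abstract

The phase structure of the $O(N)$ $\phi^4$ model on a circle with a twist $U$ has been derived at tree level and at one loop. We study the full functional integral with a lattice cutoff. The boundary between a gapped symmetric phase and a condensed phase is located up to $O(\lambda^{5/4})$, uniformly in the radius and in $U\in O(N)$. This proves that compactification can break a symmetry by quantum effects, and gives the critical radii with error bounds. We also prove, at every coupling, that twisted fields never condense if one periodic field is present. For such models the inversion of masses found at one loop, and the sequence of phases conjectured from it, do not occur.

---

A twisted boundary condition on a circle makes the vacuum of a scalar theory depend on the radius $R$. For the $O(N)$ model, Ohnishi and Sakamoto classified the classical vacua [1]. Hatanaka, Matsumoto, Ohnishi and Sakamoto [2] added one-loop masses, of the kind computed earlier in [4]. They found symmetry breaking at small radius in spite of a positive squared mass, and announced that some twists could give several transitions. Their detailed paper [3] treats every $U$ at one loop and gives the proposed mechanism: weakly twisted fields become lighter than periodic ones at small $R$.

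These arguments leave the actual phase structure open. Near a critical radius the light modes form a three-dimensional theory whose loop expansion is infrared divergent. Moreover, as noted in [3], the mass differences behind the proposed transitions are so small that higher orders may matter.

The purpose of this paper is to decide which predictions hold beyond perturbation theory. Theorem 1 locates the phase boundary for every twist, Theorem 2 identifies the helical condensate, and Theorem 3 rules out the mass inversion.

The closest rigorous result we know of is that of Bauerschmidt, Brydges and Slade [5], who located the critical mass on the uncompactified lattice $\mathbb Z^4$ up to $O(\lambda^2)$, from the symmetric side. Duch and Gubinelli [6] recently proved a mass gap for weakly coupled two-dimensional $\Phi^4$ models by controlling a non-convex Hessian. We face a similar difficulty, but our squared mass is no larger than its radiative correction.

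We use the Euclidean theory with unit lattice spacing. A site is $u=(x,y)$, where $x\in\Omega=(\mathbb Z/J\mathbb Z)^3$ with $J$ even, and $y$ takes $n=2\pi R\ge3$ values. The limit $J\to\infty$ is always taken first. Expectations are taken with the weight $e^{-S}$, where

$$S=\frac12(\phi,-\Delta\phi)+\sum_uV(\phi_u^2),\qquad V(s)=\frac{m^2}{2}s+\frac\lambda8s^2, \tag{1}$$

$$\phi(x,y+n)=U\phi(x,y),\qquad U\in O(N). \tag{2}$$

The space $\mathbb R^N$ splits into sectors of dimension $L_l$ on which $U$ has eigenvalues $e^{\pm2\pi i\alpha_l}$, with $0=\alpha_0<\dots<\alpha_M=1/2$. Let $P$ be the smallest $l$ with $L_l\neq0$, and put

$$\epsilon_l=2-2\cos(\alpha_l/R),\qquad K=-\Delta-\epsilon_P,\qquad \nu=m^2+\epsilon_P .$$

Then $K\ge-\Delta_x\ge0$. With $\hat p^2=\sum_{i=1}^3(2-2\cos p_i)$, define

$$g(s)=\int_{[-\pi,\pi]^3}\frac{d^3p}{(2\pi)^3}\frac1{\hat p^2+s},\qquad\text{so that}\quad |g(s)-g(s')|\le C|\sqrt s-\sqrt{s'}|. \tag{3}$$

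The bound follows from $|g'(s)|\le Cs^{-1/2}$. Let $\zeta$ be the $N\times N$ matrix whose value on sector $l$ is

$$\zeta_l=\frac1n\sum_{k=0}^{n-1}g\Big(2-2\cos\frac{k+\alpha_l}{R}-\epsilon_P\Big). \tag{4}$$

This is the tadpole evaluated with the lightest mode massless. The phase is governed by the explicit quantity

$$\mathcal M^2=m^2+\epsilon_P+\frac\lambda2\,({\rm tr}\,\zeta+2\zeta_P). \tag{5}$$

The condensate is $\Phi(y)=|\Omega|^{-1}\sum_x\phi(x,y)$, and we write $\eta=\phi-\Phi$. As usual, symmetry breaking is detected by $\langle\Phi^2\rangle$ staying positive as $J\to\infty$.

**Theorem 1.** *There are $A,c>0$, depending only on $N$, such that the following holds for all $U\in O(N)$, $n\ge3$, $m^2\in\mathbb R$ and $0<\lambda\le1$.*

*(a) If $\mathcal M^2\ge A\lambda^{5/4}$, the theory is gapped and no local order parameter has long-range order. For large $J$, polynomials $F,G$ in the fields, with supports at $x$-distance $d$, satisfy*

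$$|\langle FG\rangle-\langle F\rangle\langle G\rangle|\le\frac4{\mathcal M^2}\,e^{-c\min(\mathcal M,1)d}\,\langle|\partial F|^2\rangle^{1/2}\langle|\partial G|^2\rangle^{1/2}, \tag{6}$$

*where $\partial$ is the gradient in field space.*

*(b) If $\mathcal M^2\le-A\lambda^{5/4}$, the symmetry is broken: $\liminf_{J\to\infty}\langle\Phi(y)^2\rangle>0$.*

The proof is given in case (4). We first record the standard facts that we use. Constants depend only on $N$ unless stated otherwise.

*Integration by parts.* For a vector field $X=(X_u(\phi))$ on field space, let $\delta X=X\cdot\partial S-{\rm div}X$. Then

$$\langle F\,\delta X\rangle=\langle X\cdot\partial F\rangle,\qquad \langle(\delta X)^2\rangle=\langle(X,S''X)+{\rm tr}(\partial X)^2\rangle\le\mathcal A(X), \tag{7}$$

where, with $W(\phi)=\phi^2\mathbf 1+2\phi\phi^T$,

$$\mathcal A(X)=\Big\langle|\partial X|^2+(X,(K+\nu)X)+\frac\lambda2\sum_uX_u\cdot W(\phi_u)X_u\Big\rangle . \tag{8}$$

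*The massive propagator.* Let $\Gamma=(K+a^2)^{-1}$ with $0<a\le1$. Fourier transformation and Eq. (3) give, for large $J$,

$$\|\Gamma_{uu}-\zeta\|\le Ca,\qquad\sum_v\|\Gamma_{vu}\|^2\le C/a. \tag{9}$$

*Reflection positivity.* Regard each column $\phi(x,\cdot)$ as one spin in $\mathbb R^{nN}$. The model is then a nearest-neighbour ferromagnet on $\Omega$, and the twist enters only its single-spin measure. Gaussian domination [7] states that $\langle e^{(h,\phi)}\rangle\le e^{(h,(-\Delta_x)^{-1}h)/2}$ whenever $\sum_xh(x,y)=0$ for all $y$. Hence each moment of $\eta_u$ is bounded independently of $U,n,m^2,\lambda,J$. Since $\Gamma\le(-\Delta_x+a^2)^{-1}$, it also gives

$$\frac{a^2\langle(\eta,\Gamma\eta)\rangle}{n|\Omega|}\le N\big(g(0)-g(a^2)\big)+o(1)\le Ca. \tag{10}$$

The chessboard estimate [8] gives, for every $B\subset\Omega$,

$$\Big\langle\exp\sum_{x\in B}\sum_y\phi(x,y)^2\Big\rangle\le\Big(\frac{Z(m^2-2)}{Z(m^2)}\Big)^{|B|/|\Omega|}\le C_1^{|B|}. \tag{11}$$

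The last step uses $0\le-\Delta\le16$. The constant $C_1$ depends on the parameters, but not on $J$.

## (1) $U={\rm diag}(\mathbf 1_L,-\mathbf 1_{N-L})$, $1\le L\le N$

Here the transition is caused by quantum effects. Let $\zeta_\infty=(-\Delta_{\mathbb Z^4})^{-1}_{00}$ and

$$m_r^2=m^2+\tfrac12(N+2)\lambda\zeta_\infty .$$

The uncompactified theory is critical at $m_r^2=O(\lambda^2)$ [5].

For any $U$ with $L_0\ne0$ we have $\epsilon_P=0$, and $\zeta_l$ is a sum over images of the Green function of $\mathbb Z^4$. That function equals $1/(4\pi^2|z|^2)+O(|z|^{-4})$ [9]. Therefore

$$\zeta_l-\zeta_\infty=\sum_{w\neq0}\frac{\cos2\pi\alpha_lw}{4\pi^2n^2w^2}+O(n^{-4})=\frac{1-6\alpha_l+6\alpha_l^2}{48\pi^2R^2}+O(R^{-4}),$$

and

$$\mathcal M^2=m_r^2+\frac{\lambda\beta}{96\pi^2R^2}+O(\lambda R^{-4}),\qquad\beta=\sum_l(L_l+2\delta_{l0})(1-6\alpha_l+6\alpha_l^2). \tag{12}$$

The coefficient $\beta$ is the one found in [3]. For the present twist, $\beta=(3L+4-N)/2$.

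Suppose that $\beta m_r^2<0$, and define

$$R^*=\sqrt{\frac{-\lambda\beta}{96\pi^2m_r^2}},\qquad\theta=C\big(R^{*-2}+\lambda^{1/4}R^{*2}\big). \tag{13}$$

The main term of Eq. (12) is $\lambda\beta(R^{-2}-R^{*-2})/96\pi^2$. Choose $C$ and $R_0$ large, depending on $N$ and $\beta$, and assume $\theta<1/2$. Then the main term dominates both the remainder and $A\lambda^{5/4}$ whenever $R\ge R_0$ and $|R/R^*-1|\ge\theta$. Theorem 1 gives:

| | $R_0\le R\le(1-\theta)R^*$ | all $R\ge(1+\theta)R^*$ |
|---|---|---|
| $L<(N-4)/3,\ m_r^2>0$ | broken | symmetric, gapped |
| $L>(N-4)/3,\ m_r^2<0$ | symmetric, gapped | broken |

The relative error $\theta$ is small for $1\ll R^*\ll\lambda^{-1/8}$, so the critical circle may contain arbitrarily many sites. The first row proves that a symmetry unbroken on large circles is broken on small ones. Theorem 3 below shows that only the periodic fields condense.

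The same table holds for every $U$ with $L_0\neq0$, its rows being $\beta<0$ and $\beta>0$.

## (2) $U=-\mathbf 1$

Here the transition has a classical origin. By Eq. (3), dropping $\epsilon_P$ from Eq. (4) changes $\zeta_l$ by $O(1/R)$. What remains is a Riemann sum of a Lipschitz function with integral $\zeta_\infty$. Thus, for any $U$ with $L_0=0$,

$$\mathcal M^2=m_r^2+\frac{\alpha_P^2}{R^2}+O(R^{-4}+\lambda/R). \tag{14}$$

Let $m_r^2=-\mu^2$ and $R^*=\alpha_P/\mu$, which is $1/(2\mu)$ for $U=-\mathbf 1$. Assume that

$$\theta=C\big(R^{*-2}+\lambda R^*+\lambda^{5/4}R^{*2}\big)<1/2,$$

with $C$ large depending on $N$ and $\alpha_P$. By Theorem 1, the theory is symmetric and gapped for $R\le(1-\theta)R^*$, and condensed for $R\ge(1+\theta)R^*$. A nonzero $\Phi$ cannot be constant when $L_0=0$, so translations along $S^1$ are broken as well.

At weak coupling the condensate is the helix of [1, 2], with stabilizer $O(N-2)$. This is true even when the condensate is no larger than the fluctuations of the field.

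**Theorem 2.** *Let $U=-\mathbf 1$ and $N\ge2$. Fix $n$ and $v>0$, and choose $m^2$ so that $\mathcal M^2=-\lambda v^2/2$. As $J\to\infty$ and then $\lambda\to0$, every limit of the distribution of $\Phi$ is supported on the $O(N)$ orbit of*

$$\big(v\cos(y/2R),\,v\sin(y/2R),\,0,\dots,0\big). \tag{15}$$

*Proof.* The ratio $\hat\nu=\nu/\lambda$ is fixed, and constants may now depend on $n$ and $v$.

We first bound $\Phi$. Put $\|\Phi\|^2=\sum_y\Phi(y)^2$, and use $\langle\delta X\rangle=0$ with $X_{(x,y)}=|\Omega|^{-1}\|\Phi\|^{2k}\Phi(y)$. Translation invariance in $x$ gives

$$\Big\langle\|\Phi\|^{2k}\sum_y\Phi(y)\cdot\big[K\Phi+\lambda(\hat\nu+\phi^2/2)\phi\big](0,y)\Big\rangle\longrightarrow0\qquad(J\to\infty).$$

Young's inequality gives $\Phi\cdot(\hat\nu+\phi^2/2)\phi\ge|\Phi|^4/4-C(1+|\eta|^4)$. By Hölder's inequality, all moments of $\Phi$ are then bounded uniformly in $\lambda$. The case $k=0$ also gives $\sum_y\langle\Phi\cdot K\Phi\rangle=O(\lambda)$. Hence limits of $(\Phi,\eta_u)$ exist along subsequences, together with their moments, and the limiting $\Phi$ lies in $\ker K$.

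Next we identify the fluctuations. For $e\in\mathbb R^N$ and a smooth compactly supported $F$, take $X_{u'}=\Gamma_{u'u}e\,F(\Phi)\exp(it\,e\cdot\eta_u)$. We have

$$(\Gamma\partial S)_u=\eta_u-a^2(\Gamma\eta)_u+(\Gamma K\Phi)_u+\lambda\big(\Gamma(\hat\nu+\phi^2/2)\phi\big)_u .$$

The second term has mean square $O(a)$, by Eq. (10) and $a^2\Gamma\le1$. The last two vanish in mean square as $\lambda\to0$, since $\Gamma$ has a summable kernel at fixed $a$. Sending $a\to0$ last, $\langle\delta X\rangle=0$ becomes

$$\langle e\cdot\eta_u\,F\exp(it\,e\cdot\eta_u)\rangle=it\,(e\cdot\zeta e)\,\langle F\exp(it\,e\cdot\eta_u)\rangle .$$

This differential equation in $t$ shows that the limiting $\eta_u$ is a centred Gaussian of covariance $\zeta$, independent of $\Phi$.

Now let $h(\Phi)\in\ker K$ be smooth and compactly supported. Use $\langle\delta X\rangle=0$ for $X=|\Omega|^{-1}h$, and $\mathcal A(X)\ge0$ for $X=|\Omega|^{-1/2}h$. In both, the terms containing derivatives of $h$ are $O(|\Omega|^{-1})$. Divide by $\lambda$, pass to the limit and average over $\eta$. By Eq. (5) the result is

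$$\langle(h,E'(\Phi))\rangle=0,\qquad\langle(h,E''(\Phi)h)\rangle\ge0,\qquad E(\Phi)=\frac18\sum_y(\Phi(y)^2-v^2)^2. \tag{16}$$

Since $h$ is arbitrary, $\Phi$ is almost surely a stationary point of $E$ on $\ker K$ with non-negative Hessian. Up to here the argument holds for every $U$.

For $U=-\mathbf 1$, write $\Phi=\mathbf a\cos(y/2R+\gamma)+\mathbf b\sin(y/2R+\gamma)$. Since $n\ge3$,

$$\frac{8E}{n}=\Big(\frac{\mathbf a^2+\mathbf b^2}2-v^2\Big)^2+\frac{(\mathbf a^2-\mathbf b^2)^2}8+\frac{(\mathbf a\cdot\mathbf b)^2}2 .$$

Choose $\gamma$ so that $\mathbf a\cdot\mathbf b=0$. Stationarity then reads

$$(3\mathbf a^2+\mathbf b^2-4v^2)\,\mathbf a=(\mathbf a^2+3\mathbf b^2-4v^2)\,\mathbf b=0 .$$

The origin is unstable. The collinear solution $\mathbf b=0$, $\mathbf a^2=4v^2/3$ is unstable in the directions $\mathbf b\perp\mathbf a$, and likewise with $\mathbf a,\mathbf b$ exchanged. Only $\mathbf a^2=\mathbf b^2=v^2$ remains, which is the orbit of Eq. (15). ∎

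## (3) $U={\rm diag}(\mathbf 1_{L_0},U')$, $L_0\ge1$

Let the twisted block $U'$ be arbitrary. According to Eqs. (49)–(55) of [3], a field with $0<\alpha_l<\lambda/(8\pi^2+\lambda)$ becomes lighter than the periodic fields at small $R$. Different sectors were therefore expected to condense at different radii. The exact correlation functions do not allow this.

Let $G_l(u,v)$ be the block of $\langle\phi_u\phi_v^T\rangle$ on sector $l\neq0$. Let $G_0(u,v)=\langle\phi^1_u\phi^1_v\rangle$, where $\phi^1$ is a periodic component.

**Theorem 3.** *Let $L_0\ge1$. For every $\lambda>0$, $m^2\in\mathbb R$ and $n\ge3$ there are $C,c>0$, depending on the parameters and on $U$ but not on $J$, such that*

$$\|G_l(u,v)\|\le\min\big(1,\,Ce^{-cd}\big)\,G_0(u,v)\qquad(l\neq0), \tag{17}$$

*where $d$ is the lattice distance between the columns of $u$ and $v$.*

Every twisted field is thus strictly heavier than the periodic ones, mass being defined by the decay in $x$. Since $G_0$ is bounded by Eq. (11), the twisted part of $\Phi$ has mean square $O(1/|\Omega|)$. No twisted field condenses, either alone or together with a periodic field.

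*Proof.* We use the random walk representation of Brydges, Fröhlich, Spencer and Dynkin, in its covariant form [10]. A path $\omega$ from $u$ to $v$ is a sequence of neighbouring sites with holding times $t_i$. The measure $d\omega$ sums over sequences with weight $\prod_ie^{-8t_i}dt_i$. Let $\tau_z$ be the total time spent at $z$, and let $w$ be the net number of steps from $y=n-1$ to $y=0$.

Put $s_z=\phi_z^2+2\tau_z$ and $\mathcal V(s)=\sum_zV(s_z)$. For bounded $F$,

$$\langle\phi_u\phi_v^T\,F(\phi^2)\rangle=\int d\omega\,\big\langle e^{\mathcal V(\phi^2)-\mathcal V(s)}\,U^wF(s)\big\rangle\equiv\mathbf E[U^wF(s)]. \tag{18}$$

To check this for smooth $F$, set $\Psi_u(s)=\int d\omega\,U^w(Fe^{-\mathcal V})(s+2\tau)$. Separating the first holding time gives $(-\Delta\Psi)_u-2\partial\Psi_u/\partial s_u=\delta_{uv}Fe^{-\mathcal V}$. One Gaussian integration by parts then gives Eq. (18). General $F$ follow by approximation.

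The measure $\mathbf E$ on pairs $(\phi,\omega)$ is positive. The periodic entry of Eq. (18) reads

$$\mathbf E[F(s)]=\langle\phi_u^1\phi_v^1F(\phi^2)\rangle .$$

In particular, $\|G_l\|=|\mathbf E[e^{2\pi i\alpha_lw}]|\le\mathbf E[1]=G_0$, which is a diamagnetic inequality. It remains to gain the exponential factor.

*Independent windings.* Cut $\omega$ at its jumps in the $x$-directions, and call the pieces visits. Condition on $\phi$, on the ordered list of links used by these jumps, and on all visits except the first visit to each column. Both $d\omega$ and $e^{-\mathcal V(s)}$ factorize over the first visits, so these are conditionally independent.

Each first visit is a path on the circle with fixed endpoints. Its weight is

$$\prod_ie^{-8t_i}dt_i\;\exp\Big[-\sum_yV(s'_y+2\tau_y)\Big],$$

where $\tau$ now refers to this visit alone and $s'\le s$ is fixed by the conditioning. Its winding number takes every integer value with positive probability. The mean of its phase therefore has modulus less than one.

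That mean is continuous in $s'$. By compactness, for each $\sigma>0$ its modulus is at most some $q<1$ for all $s'\in[0,\sigma]^n$ and all endpoints.

Call a column *small* if $s\le\sigma$ on all its sites. Let $D(s)$ be the least number of small columns on a self-avoiding path in $\Omega$ joining the columns of $u$ and $v$. Then $\omega$ visits at least $D(s)$ distinct columns with $s'\le\sigma$. Hence

$$\|G_l\|\le\mathbf E[q^{D(s)}]\le q^{d/2}G_0+\big\langle\phi_u^1\phi_v^1\,\mathbf 1\{D(\phi^2)<d/2\}\big\rangle . \tag{19}$$

*Large fields.* If $D<d/2$, some self-avoiding path of $d$ columns, starting at the column of $u$, contains at least $d/2$ columns that are not small. There are at most $12^d$ choices of the path and of these columns. By Eq. (11), for large $\sigma$ each choice has probability at most $(C_1e^{-\sigma})^{d/2}$. The Schwarz inequality bounds the last term of Eq. (19) by

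$$C\,12^{d/2}(C_1e^{-\sigma})^{d/4}.$$

*A lower bound on $G_0$.* In $G_0=\mathbf E[1]$, keep only one shortest path, with all $t_i\le1$. Jensen's inequality for the average over $\phi$ gives

$$G_0\ge\exp\Big[-(d+n+1)\Big(8+|m^2|+\frac\lambda2\langle\phi_u^2\rangle+\frac\lambda2\Big)\Big].$$

This rate does not involve $\sigma$ and is bounded uniformly in $J$. For $\sigma$ large enough, the last term of Eq. (19) is therefore at most $Ce^{-d}G_0$. This proves Eq. (17). ∎

The failure of the one-loop argument may be understood heuristically. The lowest Kaluza–Klein mode in the tadpole gives

$$M_l^2-M_0^2\simeq\frac{\alpha_l^2}{R^2}-\frac{\lambda\,(M_l-M_0)}{8\pi^2R}.$$

Inserting the tree-level values $M_l=\alpha_l/R$ and $M_0=0$ on the right produces the inversion. Solving the relation self-consistently gives $M_l>M_0$.

## (4) General $U\in O(N)$

We now prove Theorem 1. Throughout, $a=\lambda^{1/4}$ and $J$ is large. With $C_0=(N+2)g(0)/2$ we have $0\le\mathcal M^2-\nu\le C_0\lambda$.

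**The broken phase.** Assume that $\mathcal M^2<0$ and that $\langle\Phi^2\rangle\to0$ along a sequence of volumes. We show that $\mathcal M^2\ge-C\lambda^{5/4}$, which proves (b) for $A>C$.

By Eq. (11) and interpolation, all moments of $\Phi$ tend to zero. The moment bounds on $\eta$ then give $\langle|\phi_u|^6\rangle\le C$. By symmetry, $Q=\langle\phi_u\phi_u^T\rangle$ is independent of $u$ and equals a number $Q_l$ on each sector. Applying $\mathcal A(X)\ge0$ to a fixed $X\in\ker K$ gives

$$\nu+\frac\lambda2({\rm tr}\,Q+2Q_P)\ge0. \tag{20}$$

Since $\nu<0$, it follows that $|\nu|\le C\lambda$.

Next take $X=\Gamma\phi^{(l)}$, where $\phi^{(l)}$ is the projection of $\phi$ on sector $l$. The identity $\langle\delta X\rangle=0$ reads

$$\langle(\phi^{(l)},\phi^{(l)})\rangle={\rm Tr}_l\,\Gamma+a^2\langle(\phi^{(l)},\Gamma\phi^{(l)})\rangle-\langle(\Gamma\phi^{(l)},(\nu+\lambda\phi^2/2)\phi)\rangle .$$

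Divide by $n|\Omega|$, and use Eqs. (9), (10) and $\Gamma\le a^{-2}$. This gives

$$Q_l\le\zeta_l+Ca+C\lambda/a^2+o(1)\le\zeta_l+C\lambda^{1/4}.$$

Substitution in Eq. (20) yields $\mathcal M^2\ge-C\lambda^{5/4}$.

**The symmetric phase.** The action need not be convex here. We show nevertheless that

$$\mathcal A(f)\ge\mathcal M^2/2 \tag{21}$$

for every smooth compactly supported vector field $f$ with $\sum_u\langle|f_u|^2\rangle=1$. The idea is that $f$ cannot suppress the fluctuations of $\phi$ without making $|\partial f|^2$ large.

If $\nu\ge C_0\lambda$, then $\mathcal A(f)\ge\nu\ge\mathcal M^2/2$. We may therefore assume $|\nu|\le C_0\lambda$, and also $\mathcal A(f)\le\mathcal M^2$. Equation (8) then implies

$$\langle|\partial f|^2\rangle\le C\lambda,\qquad\langle(f,Kf)\rangle\le C\lambda,\qquad\sum_u\langle\phi_u^2|f_u|^2\rangle\le C. \tag{22}$$

In particular, the lattice gradients satisfy $\langle\|\nabla_xf\|^2\rangle\le C\lambda$ and $\langle\|\nabla_yf\|^2\rangle\le\pi^2/n^2+C\lambda$.

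*Step 1: large fields.* For $1\le r\le\lambda^{-1/4}$, let $\rho(z)\propto e^{-|z|/r}$ be normalized to unit sum, where $|z|$ is the graph distance on the periodic lattice. Put $Y_u=\sum_z\rho(z)\phi_{u+z}^2$. We claim that every smooth compactly supported $\psi(\phi)$, scalar or vector valued, satisfies

$$\langle|\psi|^2Y_u\rangle\le\frac C{\lambda r^2}\langle|\psi|^2\rangle+r^2\langle|\partial\psi|^2\rangle . \tag{23}$$

Take $X_v=\rho_v\phi_v$ with $\rho_v=\rho(v-u)$. Since $K\ge0$,

$$(X,K\phi)=(\sqrt\rho\,\phi,K\sqrt\rho\,\phi)-\sum_{\text{links }vv'}(\sqrt{\rho_v}-\sqrt{\rho_{v'}})^2\,\phi_v\cdot\phi_{v'}\ge-\frac C{r^2}Y_u .$$

We also have ${\rm div}X=N$, $|X|^2\le Cr^{-3}Y_u$ and $\sum_v\rho_v|\phi_v|^4\ge Y_u^2$. Therefore

$$\delta X-|X|^2\ge\frac\lambda2Y_u^2-\frac C{r^2}Y_u-N\ge\frac{Y_u}{r^2}-\frac C{\lambda r^4}.$$

On the other hand, Eq. (7) gives $\langle|\psi|^2(\delta X-|X|^2)\rangle\le\langle|\partial\psi|^2\rangle$. This proves Eq. (23).

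*Step 2: fields at other sites.* For every shift $z$,

$$\sum_u\langle|f_u|^2\phi_{u+z}^2\rangle\le C\lambda^{-1/2}. \tag{24}$$

To see this, take $r=\lambda^{-1/4}$ and factorize $\rho=\rho_x\rho_y$. Put $\ell=\min(\lceil r\rceil,n)$ and $\psi_v=(f_v,\ell\,\nabla_yf_v)$. Telescoping in $y$ gives

$$|f_v|^2\le\frac2\ell\sum_{j=0}^{\ell-1}|\psi_{v+j\hat y}|^2,$$

and $\rho_y(j)\ge c/\ell$ for these $j$. Averaging also over shifts $t$ in the $x$-directions, we obtain

$$|f_u|^2\le2\sum_t\rho_x(t)\,|f_u-f_{u+t}|^2+C\sum_{z'}\rho(z')\,|\psi_{u+z'}|^2 .$$

Multiply by $\phi_{u+z}^2$, sum over $u$ and take the expectation.

For the first term use Eq. (23) with $r=1$, for which $\phi_u^2\le CY_u$. By Eq. (22), this term is at most

$$C\sum_t\rho_x(t)\Big(\frac{|t|^2}{\lambda}\langle\|\nabla_xf\|^2\rangle+\langle|\partial f|^2\rangle\Big)\le C\lambda^{-1/2}.$$

The second term equals $C\sum_v\langle|\psi_v|^2Y_{v+z}\rangle$. Equation (22) gives

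$$\sum_v\langle|\psi_v|^2\rangle\le1+\ell^2(\pi^2/n^2+C\lambda)\le C,\qquad\sum_v\langle|\partial\psi_v|^2\rangle\le C\ell^2\lambda\le C .$$

Equation (23) with $r=\lambda^{-1/4}$ now bounds it by $C\lambda^{-1/2}$. This proves Eq. (24).

*Step 3: the tadpole as a lower bound.* We use an inequality of Cramér–Rao type. Fix $u$, and let $b(\phi)\in\mathbb R^N$ be smooth and compactly supported. Put $F=b\cdot\phi_u$ and $X_v=\Gamma_{vu}b$. From $\langle(F-\delta X)^2\rangle\ge0$ and Eq. (7),

$$\langle(b\cdot\phi_u)^2\rangle\ge2\langle X\cdot\partial F\rangle-\mathcal A(X).$$

Equation (9) and $\Gamma K\Gamma\le\Gamma$ give

$$X\cdot\partial F\ge b\cdot\Gamma_{uu}b-Ca^{-1/2}|\phi_u|\,|b|\,|\partial b|,$$

$$\mathcal A(X)\le\langle b\cdot\Gamma_{uu}b\rangle+\frac Ca\langle|\partial b|^2+\lambda|b|^2\rangle+\frac{3\lambda}2\sum_z\|\Gamma_{u+z,u}\|^2\langle|b|^2\phi_{u+z}^2\rangle .$$

Let $b$ run over $\sqrt2f_u$ and the $N^2$ vectors $f_u^je_i$, where $e_i$ is the standard basis. Then

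$$\sum_b(b\cdot\phi_u)^2=f_u\cdot W(\phi_u)f_u,\qquad\sum_bb\cdot\zeta b=f_u\cdot({\rm tr}\,\zeta+2\zeta)f_u .$$

The norm $\|\Gamma_{u+z,u}\|$ does not depend on $u$. Summing over $b$ and $u$, with Eqs. (9), (22) and (24), gives

$$\sum_u\langle f_u\cdot W(\phi_u)f_u\rangle\ge\langle(f,({\rm tr}\,\zeta+2\zeta)f)\rangle-C\Big(a+\sqrt{\frac\lambda a}+\frac{\sqrt\lambda}a\Big).$$

The error is $O(\lambda^{1/4})$. Since $K\ge\epsilon_l-\epsilon_P$ on sector $l$,

$$\mathcal A(f)\ge\mathcal M^2+\min_{l\ge P}\big[\epsilon_l-\epsilon_P+\lambda(\zeta_l-\zeta_P)\big]-C\lambda^{5/4}. \tag{25}$$

*Step 4: comparison of sectors.* We have $\epsilon_l-\epsilon_P\ge c(\alpha_l-\alpha_P)^2/R^2$. The arguments of $g$ in $\zeta_l$ and $\zeta_P$ differ by at most $2(\alpha_l-\alpha_P)/R$. Equation (3) therefore gives

$$|\zeta_l-\zeta_P|\le C(\epsilon_l-\epsilon_P)^{1/4}.$$

So the minimum in Eq. (25) is at least $-C\lambda^{4/3}$, however close the twists are. Hence $\mathcal A(f)\ge\mathcal M^2-C\lambda^{5/4}$, and Eq. (21) follows for $A\ge2C$.

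*Step 5: decay.* The form $\mathcal A$ defines a self-adjoint operator on vector fields, the Witten Laplacian. When it is bounded below by a positive constant, the Helffer–Sjöstrand formula [11] states that

$$\langle FG\rangle-\langle F\rangle\langle G\rangle=\langle(\partial F,\mathcal A^{-1}\partial G)\rangle .$$

Following Combes and Thomas [12], conjugate $\mathcal A$ by $e^{\kappa\,{\rm dist}(x,\,{\rm supp}\,G)}$. Only $-\Delta_x$ is affected, and the real part of the form decreases by at most $6(\cosh\kappa-1)$. For $\kappa=c\min(\mathcal M,1)$ with $c$ small, this is less than $\mathcal M^2/4$. The conjugated inverse then has norm at most $4/\mathcal M^2$, which is Eq. (6). ∎

**The breaking pattern.** Let $U\ne-\mathbf 1$, and let $\epsilon'$ be the second lowest distinct eigenvalue of $-\Delta_y$. If $m^2+\epsilon'>0$, then at any $\lambda$ the condensate lies in $\ker K$ as $J\to\infty$. The condition holds in the broken phase whenever $\epsilon'-\epsilon_P>C_0\lambda+|\mathcal M^2|$.

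To prove this, write $\phi=\phi'+\phi''$, where $\phi'$ is the projection on the lowest eigenspace of $-\Delta_y$. Two kinds of symmetry fix $\phi'$: the sign changes of the sectors $l\neq P$, and the unit translation in $y$ combined with the compensating rotation of sector $P$. They leave no nonzero $\phi''$ invariant, so the conditional mean of $\phi''$ given $\phi'$ vanishes.

The conditional action has Hessian at least $m^2+\epsilon'$. The Brascamp–Lieb inequality [13] bounds the conditional covariance by $(m^2+\epsilon')^{-1}$. The $x$-average of $\phi''$ therefore has mean square $O(1/|\Omega|)$, as claimed.

The stabilizer of a nonzero element of $\ker K$ is obtained from $O(L_0)\times U(L_1/2)\times\dots\times O(L_M)$ by reducing the $P$-th factor to $O(L_0-1)$ or $U(L_P/2-1)$. Since $\Phi^2$ is constant in $y$ on $\ker K$, Eq. (16) gives the amplitude $\Phi^2=-2\mathcal M^2/\lambda$ in the limit used in Theorem 2.

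Some questions remain open. The cutoff has been kept throughout. Theorem 1 does not describe the strip $|\mathcal M^2|<A\lambda^{5/4}$, so it gives neither the order nor the number of transitions inside it, and it does not settle the borderline $L=(N-4)/3$. The stabilizer $O(N-2)$ has been identified only as $\lambda\to0$. Finally, when $L_0=0$ and the two smallest twists nearly coincide, we have located the onset of condensation but have not determined which sector condenses.
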